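\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Eq}[1]{(\ref{#1})}
\newcommand{\Th}[1]{Th.~\ref{#1}}
\newcommand{\Sec}[1]{\S\ref{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{Andronov-Hopf Bifurcations in Piecewise-Smooth, Continuous Flows of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
When an equilibrium of a continuous, piecewise-$C^1$ vector field passes through a switching manifold, a pair of its eigenvalues may jump from $-\lambda_R\pm i\omega_R$ to $\lambda_L\pm i\omega_L$, with $\lambda_L,\lambda_R>0$. In the plane this creates a limit cycle whose criticality is the sign of $\Lambda=\lambda_L/\omega_L-\lambda_R/\omega_R$. We prove that the same is true in $\R^n$ if the other eigenvalues are hyperbolic and do not jump, solving a problem of Simpson and Meiss. No spectral gap is needed, the cycle is unique and hyperbolic, and the result persists for nearby spectra. We then allow every eigenvalue to jump. An explicit inequality on the two characteristic polynomials yields an attracting, two-dimensional center manifold and a bifurcating periodic orbit. Some restriction on the other eigenvalues is necessary: for an open set of systems in $\R^4$, a complex pair jumps across the imaginary axis, no other eigenvalue does, and no periodic orbit is created.

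PACS: 02.30.Oz; 05.45.-a
\end{abstract}

\section{Introduction}\label{sec:intro}

A vector field on $\R^n$ is {\em piecewise-smooth continuous} (PWSC) if it is continuous, and is smooth away from certain hypersurfaces, the {\em switching manifolds}, across which its Jacobian jumps. Such fields arise in models of circuits, of mechanical contact and of cell metabolism \cite{BeBu08,SiKo09}. Their simplest bifurcations occur when an equilibrium reaches a switching manifold.

In the plane these bifurcations are well understood. Freire, Ponce and Torres showed that a piecewise-linear system generically acquires a limit cycle when an attracting focus is replaced by a repelling one \cite{FrPo97}, and the cycle is unique \cite{FrPo98}. Simpson and Meiss proved the corresponding theorem for piecewise-$C^1$ systems \cite{SiMe07}. They asked for an extension to $\R^n$ when the spectra of the two Jacobians differ by one pair of eigenvalues, and identified the lack of a center manifold as the obstacle. The later reviews \cite{SiMe12,Si22} describe the same obstacle, and the twenty Hopf-like bifurcations of \cite{Si22} are all treated in two dimensions.

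Higher dimensions do bring new behavior. In $\R^3$ an equilibrium on a switching manifold can be unstable although both Jacobians are stable \cite{CaFr06}, and a stable equilibrium can give way directly to a chaotic attractor \cite{Si16}. Limit cycles have been obtained near the degenerate case in which one pair lies on the imaginary axis \cite{CaFrRo05,SiKo09}. For an equilibrium that remains on the switching manifold, invariant cones of the piecewise-linear approximation \cite{CaFr05} can replace the center manifold, provided that a suitable cone is known to exist \cite{WeKu12}.

In this paper we prove three theorems. \Th{thm:pair} solves the problem posed in \cite{SiMe07}, which to our knowledge has remained open. It needs no center manifold, and it describes every orbit that stays near the bifurcation. \Th{thm:cm} lets all $n$ eigenvalues jump, possibly by large amounts, and gives a checkable condition under which a center manifold and a periodic orbit exist. \Th{thm:none} shows that the direct analogue of the classical Hopf theorem, which asks only that the other eigenvalues be hyperbolic, is false.

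Several of our tools are borrowed. The normal form rests on Kalman's decomposition \cite{Ka63}, which Carmona, Freire, Ponce and Torres applied to piecewise-linear systems in \cite{CaFr02}; see also their three-dimensional study \cite{CaFr04}. The use of a frequency-domain inequality to obtain planar dynamics is due to Smith \cite{Sm80}, and the weighted $L^2$ construction of the manifold follows Miklav\v{c}i\v{c} \cite{Mi91}.

\section{Discontinuous Bifurcations}\label{sec:db}

Let $z\in\R^n$, $n\ge2$, and let $x=e_1^Tz$ be its first component. As in \cite{SiMe07}, we use coordinates in which the switching manifold is $x=0$, and consider
\begin{equation}\label{eq:general}
 \dot z=F(z;\mu)=\begin{cases}F_L(z;\mu)\;,&x\le0\\ F_R(z;\mu)\;,&x\ge0\end{cases}
\end{equation}
where $F_L$ and $F_R$ are $C^1$ in $(z,\mu)$, agree on $x=0$, and vanish at $(0;0)$. Throughout, $j$ stands for $L$ when $x\le0$ and for $R$ when $x\ge 0$. The piecewise-linear part of $F$ is
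\begin{equation}\label{eq:pwl}
 f(z;\mu)=A_jz+\mu b\;,\qquad A_j=D_zF_j(0;0)\;,\quad b=D_\mu F_j(0;0)\;.
\end{equation}
By continuity, $b$ does not depend on $j$, and $A_R-A_L=\xi e_1^T$ for some vector $\xi$. The characteristic polynomials $P_j(s)=\det(sI-A_j)$ therefore satisfy
\begin{equation}\label{eq:transfer}
 e_1^T(sI-A_L)^{-1}\xi=1-\frac{P_R(s)}{P_L(s)}\;.
\end{equation}

We always suppose that $P_L$ and $P_R$ have the respective factors
\[
 Q_L(s)=(s-\lambda_L)^2+\omega_L^2\;,\qquad Q_R(s)=(s+\lambda_R)^2+\omega_R^2\;,
\]
with $\lambda_L,\lambda_R,\omega_L,\omega_R>0$. In each case below $\det A_L\det A_R>0$. Since the adjugates of $A_L$ and $A_R$ have the same first row, the two numbers $e_1^TA_j^{-1}b$ then have the same sign. The equilibrium crosses the switching manifold transversely when they are nonzero. Reversing $\mu$ if necessary, we assume that
\begin{equation}\label{eq:transverse}
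 e_1^TA_j^{-1}b>0\;,\qquad j\in\{L,R\}\;.
\end{equation}
The equilibrium $z^*(\mu)=-\mu A_j^{-1}b+o(\mu)$ then lies in $x<0$ for small $\mu>0$, and in $x>0$ for small $\mu<0$.

Higher-order terms and small changes of the linear part can be handled together. Given a piecewise-linear field $f$ of the form \Eq{eq:pwl}, we call a system \Eq{eq:general} a {\em $\delta$-perturbation of $f$ of radius $r$} if $N=F-f$ satisfies
\begin{equation}\label{eq:lip}
 |N(z;\mu)-N(z';\mu')|\le\delta\,(|z-z'|+|\mu-\mu'|)
\end{equation}
whenever $|z|,|z'|,|\mu|,|\mu'|\le r$. For any $\delta>0$, every system whose linear part $(A_L,A_R,b)$ is close enough to that of $f$ is a $\delta$-perturbation of $f$ of some positive radius. An orbit is {\em trapped} in a set $U$ if it lies in $U$ for all $t\in\R$. The letters $K$ and $c$ denote positive constants that depend only on $f$, and may change from line to line.

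As an example, couple a third variable to the planar example of \cite{SiMe07}:
\begin{equation}\label{eq:example}
\begin{split}
 \dot x&=-x-|x|+y+u^2\;,\\
 \dot y&=-3x+y-\mu\;,\\
 \dot u&=\nu u+|x|\;.
\end{split}
\end{equation}
As $\mu$ increases through zero, the pair $\frac12(-1\pm i\sqrt3)$ jumps to $\frac12(1\pm i\sqrt{11})$, while the eigenvalue $\nu$ is common to both sides. When $0<|\nu|<\frac12$ the eigenvalue closest to the imaginary axis is $\nu$. Thus the jumping pair need not be the slow part of the spectrum, as it is in a smooth Hopf bifurcation.

\section{Normal Form}\label{sec:nf}

Suppose that the two spectra differ only by the jumping pair:
\begin{equation}\label{eq:onepair}
 P_L=Q_LC\;,\qquad P_R=Q_RC\;,\qquad C(i\omega)\ne0\ \mbox{ for all }\omega\in\R\;.
\end{equation}
The zeros of $C$ may be stable or unstable, and may be repeated. Define
\[
 V={\rm span}\{A_L^k\xi:k\ge0\}\;,\qquad W=\{z\in V: e_1^TA_L^kz=0\mbox{ for all }k\ge0\}\;.
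\]
Both subspaces are invariant under $A_L$ and $A_R$. The two matrices induce the same map $B_1$ on $\R^n/V$, and the same map $B_2$ on $W$.

Kalman's theorem on minimal realizations \cite{Ka63} states that the map induced by $A_L$ on $V/W$ has as its characteristic polynomial the denominator of \Eq{eq:transfer}, written in lowest terms, and that this map is observable from $x$. Here \Eq{eq:transfer} equals $(Q_L-Q_R)/Q_L$, and $Q_L$ and $Q_R$ are coprime. Hence $\dim V/W=2$, the maps induced by $A_j$ on $V/W$ have characteristic polynomials $Q_j$, and
\[
 \det(sI-B_1)\det(sI-B_2)=C(s)\;.
\]
Write $Q_j(s)=s^2-\tau_js+\Delta_j$, so that
\[
 \tau_L=2\lambda_L\;,\qquad \tau_R=-2\lambda_R\;,\qquad \Delta_j=\lambda_j^2+\omega_j^2\;.
\]
By observability, $x$ and $y=e_1^TA_Lz-\tau_Lx$ are coordinates on $V/W$. In them the map induced by $A_L$ is a companion matrix. So is the map induced by $A_R$, since it has the same second column.

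Because $x$ does not vanish identically on $V$, we can choose a complement of $V$ inside the plane $x=0$. Let $p$ be the coordinate on this complement and $q$ the coordinate on $W$. As $B_1$ is invertible, shifting $p$ and then $y$ by multiples of $\mu$ removes the constant terms from $\dot p$ and $\dot x$. The constant term that remains in $\dot y$ is a negative multiple of $\mu$, by \Eq{eq:transverse}. After a positive rescaling of $\mu$, the system $\dot z=f(z;\mu)$ becomes
\begin{equation}\label{eq:cascade}
\begin{split}
 \dot p&=B_1p\;,\\
 \dot x&=\tau_jx+y+\ell_1(p)\;,\\
 \dot y&=-\Delta_jx-\mu+\ell_2(p)\;,\\
 \dot q&=B_2q+\ell_3(p,x,y;\mu)\;.
\end{split}
\end{equation}
Here $\ell_1$ and $\ell_2$ are linear, and $\ell_3$ is continuous and linear on each side of $x=0$. Either $p$ or $q$ may be absent. At the middle of this cascade is the planar system
\begin{equation}\label{eq:planar}
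 \dot x=\tau_jx+y\;,\qquad \dot y=-\Delta_jx-\mu\;.
\end{equation}

\section{Andronov-Hopf-like Bifurcations}\label{sec:pair}

The higher-order terms of $F$ destroy the triangular structure of \Eq{eq:cascade}. Nevertheless, the planar system determines all of the trapped orbits.

\begin{thm}\label{thm:pair}
Suppose that \Eq{eq:general} satisfies \Eq{eq:transverse} and \Eq{eq:onepair}, and that
\[
 \Lambda\equiv\frac{\lambda_L}{\omega_L}-\frac{\lambda_R}{\omega_R}\ne0\;.
\]
Then there are a ball $U$ about the origin and an $\eps>0$ such that the following hold for $|\mu|<\eps$.
\begin{enumerate}
\item If $\mu\Lambda\ge0$, the equilibrium $z^*(\mu)$ is the only orbit trapped in $U$.
\item If $\mu\Lambda<0$, then $U$ contains exactly one periodic orbit, $\Gamma_\mu$. It is hyperbolic and crosses the switching manifold exactly twice. Every trapped orbit other than $z^*(\mu)$ and $\Gamma_\mu$ runs from $z^*(\mu)$ to $\Gamma_\mu$ if $\Lambda<0$, and from $\Gamma_\mu$ to $z^*(\mu)$ if $\Lambda>0$.
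\item Let $t_L$ and $t_R$ be the times that the periodic orbit of \Eq{eq:planar} spends in $x<0$ and $x>0$. As $\mu\to0$ with $\mu\Lambda<0$, the curve $\Gamma_\mu/|\mu|$ converges to a periodic orbit of $f(\cdot\,;\sgn\mu)$, and the period tends to $T=t_L+t_R$. The nontrivial Floquet multipliers tend to
\[
 \rho=e^{2\lambda_Lt_L-2\lambda_Rt_R}\quad\mbox{and}\quad e^{\nu T}\;,
\]
where $\nu$ ranges over the zeros of $C$. Moreover $\sgn(\rho-1)=\sgn\Lambda$.
\end{enumerate}
Statements i) and ii) also hold, with the same $\Lambda$, for every system \Eq{eq:general} whose linear part is sufficiently close to $(A_L,A_R,b)$.
\end{thm}

In particular, $\Gamma_\mu$ is attracting exactly when $\Lambda<0$ and all zeros of $C$ have negative real part.

To prove \Th{thm:pair} we first find all bounded orbits of $f$. We then show that the trapped orbits of a $\delta$-perturbation have size $O(\mu)$, so that after rescaling they are close to bounded orbits of $f$. The last step is the continuation of an attractor-repeller pair, as in \cite{Co78}.

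\proof
\subsubsection*{Step 1: Find the bounded orbits of the planar system}

The conclusions of this step are known \cite{FrPo97,FrPo98,CaFe21}, but we include a short derivation. The change $(x,y,t,\mu)\mapsto(-x,y,-t,-\mu)$ preserves the form of \Eq{eq:planar} and reverses the sign of $\Lambda$, so we may take $\mu\ge0$. Write $\zeta=(x,y)$.

When $\mu=0$, a passage through the left half-plane takes time $\pi/\omega_L$ and multiplies $y$ by $-e^{\pi\lambda_L/\omega_L}$. A passage through the right half-plane takes time $\pi/\omega_R$ and multiplies $y$ by $-e^{-\pi\lambda_R/\omega_R}$. Thus $\zeta(t+T_0)=e^{\pi\Lambda}\zeta(t)$ with $T_0=\pi/\omega_L+\pi/\omega_R$, and only the zero solution is bounded on $\R$. For $\mu>0$, Gronwall's inequality gives
\[
 |\zeta(\pm T_0)-e^{\pm\pi\Lambda}\zeta(0)|\le K\mu\;.
\]
Hence all solutions are bounded in forward time if $\Lambda<0$, and in backward time if $\Lambda>0$.

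Let $\mu>0$. The only equilibrium is a repelling focus in $x<0$. For the left linear system, the solution through the origin has a maximum of $x$ there, and its earlier maxima are lower. The orbit through the origin therefore comes from the focus and is not periodic. Each open half of the $y$-axis is a transversal, and no periodic orbit lies in one half-plane. It follows that a periodic orbit crosses $x=0$ exactly twice, transversely.

The continuous function $H=y^2+\tau_jxy+\Delta_jx^2+2\mu x$ satisfies
\[
 \dot H=\tau_jH-\mu\tau_jx=\tau_jH+2\mu\lambda_j|x|\;.
\]
Follow a periodic orbit of period $T$ from a point $(0,y_0)$, and put $\sigma(t)=\int_0^t\tau_j\,dt'$. By Liouville's formula the nontrivial multiplier is $\rho=e^{\sigma(T)}$. Integrating the derivative of $e^{-\sigma}H$ gives
\[
 (\rho^{-1}-1)\,y_0^2=2\mu\int_0^T\lambda_j|x|\,e^{-\sigma}\,dt>0\;.
\]
So every periodic orbit is hyperbolic and attracting.

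By the Poincar\'e-Bendixson theorem, a nonconstant solution that is bounded in forward time tends to a periodic orbit. A nonperiodic solution that is bounded in backward time tends to the focus as $t\to-\infty$, because no periodic orbit can be its $\alpha$-limit set. Every periodic orbit surrounds the focus, so a nonperiodic solution outside a periodic orbit is unbounded in backward time. This rules out two periodic orbits, and for $\Lambda>0$ it rules out one. Thus for $\Lambda>0$ the focus is the only bounded orbit. For $\Lambda<0$ there is exactly one periodic orbit. The bounded orbits fill the closed disk that it encloses, and the nonconstant ones in the interior run from the focus to the periodic orbit.

\subsubsection*{Step 2: Find the bounded orbits of $f$}

Since $B_1$ is hyperbolic, a bounded solution of \Eq{eq:cascade} has $p\equiv0$, and then $\zeta$ solves \Eq{eq:planar}. Since $B_2$ is hyperbolic, each bounded $\zeta$ gives exactly one bounded $q$,
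\[
 q(t)=\int_{-\infty}^\infty G(t-t')\,\ell_3(0,\zeta(t');\mu)\,dt'\;,
\]
where the Green's function $G$ decays exponentially in both directions. By dominated convergence, $q(0)$ depends continuously on $\zeta(0)$. Thus the union $S_\mu$ of the bounded orbits of $f(\cdot\,;\mu)$ is compact, and the flow on it is conjugate to the flow on the corresponding set for \Eq{eq:planar}. It is a single point if $\mu\Lambda\ge0$, and a closed disk otherwise.

For $\mu\ne0$ the equilibrium is off the switching manifold and is hyperbolic. The periodic orbit crosses transversely and $f$ is continuous, so the flow near this orbit is $C^1$, with derivative given by the usual variational equation. By \Eq{eq:cascade} this equation is block triangular. The multipliers are therefore $1$, $\rho$ and the numbers $e^{\nu T}$, and the periodic orbit is hyperbolic.

\subsubsection*{Step 3: Show that trapped orbits have size $O(\mu)$}

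From now on $F$ is any $\delta$-perturbation of $f$ of radius $r$, and $U=\{|z|\le r\}$. We claim that there is a $K_0$ such that, for all small $\delta$ and all $|\mu|\le r$, every orbit trapped in $U$ satisfies
\begin{equation}\label{eq:apriori}
 \sup_t|z(t)|\le K_0|\mu|\;.
\end{equation}
If not, there are $\delta_k$-perturbations with $\delta_k\to0$, and trapped solutions $z_k$ with $m_k=\sup|z_k|>k|\mu_k|$. Shift time so that $|z_k(0)|\ge m_k/2$. The functions $w_k=z_k/m_k$ are bounded by one and satisfy
\[
 \dot w_k=f(w_k;\mu_k/m_k)+O(\delta_k)\;.
\]
By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a nonzero bounded solution of $\dot w=f(w;0)$. This contradicts Step 2, and proves the claim. It also settles the case $\mu=0$.

\subsubsection*{Step 4: Continue the equilibrium and the periodic orbit}

Let $0<|\mu|<\eps=r/(K_0+1)$ and $w=z/|\mu|$. Then
\begin{equation}\label{eq:scaled}
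 \dot w=f(w;\sgn\mu)+|\mu|^{-1}N(|\mu|w;\mu)\;.
\end{equation}
On $|w|\le K_0+1$ the last term and its one-sided derivatives are $O(\delta)$. Taking $N=0$ in Step 3 shows that $S=S_{\sgn\mu}$ lies in $|w|\le K_0$.

Near the equilibrium, \Eq{eq:scaled} is a $C^1$-small perturbation of a hyperbolic linear field. Near the periodic orbit the crossings remain transverse, so the return map to a cross-section is $C^1$, and it converges in the $C^1$ sense as $\delta\to0$. Hence the equilibrium and the periodic orbit have disjoint open neighborhoods $V_0$ and $V_1$, independent of $N$, with the following properties for small $\delta$. The only orbit of \Eq{eq:scaled} trapped in $V_0$ is a hyperbolic equilibrium. The only orbit trapped in $V_1$ is a hyperbolic periodic orbit that crosses $x=0$ twice. Any half-orbit contained in one of these neighborhoods converges to the orbit trapped there.

As $\delta\to0$, the periodic orbit, its period and its multipliers converge to those of Step 2. When $f$ is the linear part of $F$ itself, we may let $\delta\to0$ as $\mu\to0$, since only the region $|z|\le(K_0+1)|\mu|$ is involved. This gives iii).

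\subsubsection*{Step 5: Exclude all other trapped orbits}

By \Eq{eq:apriori}, any sequence of rescaled trapped solutions with $\delta\to0$ has a subsequence converging locally uniformly to a solution in $S$. If $\mu\Lambda>0$, then $S$ is a point. For small $\delta$ every trapped orbit therefore lies in $V_0$, which proves i).

Suppose that $\Lambda<0<\mu$. In the disk $S$, the compact set $S\setminus V_0$ is attracted uniformly to the periodic orbit. Likewise $S\setminus V_1$ is attracted uniformly to the equilibrium in backward time. So there is a $t_1>0$ such that solutions in $S$ satisfy
\[
\begin{split}
 w(0)\notin V_0\quad&\Longrightarrow\quad w(t)\in V_1\ \mbox{ for } t_1\le t\le2t_1\;,\\
 w(0)\notin V_1\quad&\Longrightarrow\quad w(-t)\in V_0\ \mbox{ for } t_1\le t\le2t_1\;.
\end{split}
\]
The hypotheses are closed conditions and the conclusions are open. By the compactness just noted, both implications hold for all trapped solutions of \Eq{eq:scaled} once $\delta$ is small. As $V_0$ and $V_1$ are disjoint, they can be iterated, and so hold for all $t\ge t_1$. A trapped orbit that is contained in neither neighborhood thus begins in $V_0$ and ends in $V_1$, and by Step 4 it is heteroclinic. For $\mu<0<\Lambda$, exchange the roles of $V_0$ and $V_1$. This proves ii).

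Steps 3--5 apply to every $\delta$-perturbation of $f$ with $\delta$ small, which gives the last assertion. \qed

\medskip
For the example \Eq{eq:example}, $\Lambda=1/\sqrt{11}-1/\sqrt3<0$. For every $\nu\neq0$, a unique small periodic orbit therefore appears for $\mu>0$. It is attracting if $\nu<0$ and of saddle type if $\nu>0$, however small $|\nu|$ may be.

\section{A Center Manifold}\label{sec:cm}

We now drop \Eq{eq:onepair} and consider a stable equilibrium that loses stability while all of its eigenvalues jump. Suppose there is a $\gamma>\lambda_R$ such that the other $n-2$ eigenvalues of both $A_L$ and $A_R$ have real parts less than $-\gamma$, and
\begin{equation}\label{eq:freq}
 \re\frac{P_R(s)}{P_L(s)}>0\qquad\mbox{whenever }\re s=-\gamma\;.
\end{equation}
This is an open condition, and it involves only the two spectra.

\begin{thm}\label{thm:cm}
Suppose that \Eq{eq:general} satisfies \Eq{eq:transverse} and the hypotheses above. Then, up to time shifts and positive multiples, $\dot z=f(z;0)$ has exactly one nonzero solution such that
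\begin{equation}\label{eq:cone}
 z(t+T)=\varrho\, z(t)\qquad\mbox{for some }T>0\mbox{ and }\varrho>e^{-\gamma T}\;.
\end{equation}
Take the least such $T$ and put $\Lambda_*=\pi^{-1}\ln\varrho$. There are a ball $U$ about the origin and an $\eps>0$ such that the following hold for $|\mu|<\eps$.
\begin{enumerate}
\item There is a locally invariant, two-dimensional Lipschitz graph $\cM_\mu$ that contains every orbit trapped in $U$. Any solution that stays in $U$ for $t\ge0$ approaches a solution on $\cM_\mu$ at the rate $e^{-\gamma t}$.
\item If $\Lambda_*\ne0$, all trapped orbits have size $O(\mu)$. For $\mu\Lambda_*<0$ there is a periodic orbit, and its greatest distance from $z^*(\mu)$ lies between two positive multiples of $|\mu|$.
\item If $\Lambda_*<0<\mu$, every solution that starts in a fixed neighborhood of the origin, and not on the stable manifold of $z^*(\mu)$, converges to a periodic orbit in $U$.
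\end{enumerate}
\end{thm}

\proof
\subsubsection*{Step 1: Rewrite the system about the mean Jacobian}

Given $\delta$, choose $r$ so that \Eq{eq:lip} holds, and let $U=\{|z|\le r/2\}$. Extend $N$ from $|z|\le r$ to $\R^n$ by composing it with the nearest-point projection onto this ball. Then \Eq{eq:lip} holds for all $z$ and $z'$. We work with the extended system, which for $A=\frac12(A_L+A_R)$ reads
\[
 \dot z=Az+\tfrac12|x|\,\xi+\mu b+N(z;\mu)\;.
\]
For $|\theta|\le1$, the matrix $A_\theta=A+\frac\theta2\xi e_1^T$ has the characteristic polynomial $\frac{1-\theta}2P_L+\frac{1+\theta}2P_R$. By \Eq{eq:freq} this has no zero on the line $\re s=-\gamma$. Hence $A$, like $A_L$, has exactly two eigenvalues to the right of the line. Let $\Pi$ be the spectral projection onto the corresponding plane $E$. We also have
\[
 M(s)\equiv\tfrac12e_1^T(sI-A)^{-1}\xi=\frac{P_L(s)-P_R(s)}{P_L(s)+P_R(s)}\;.
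\]
Condition \Eq{eq:freq} says that $|M|<1$ on the line. Since $M$ vanishes at infinity, the supremum $\kappa$ of $|M|$ on the line is less than one.

\subsubsection*{Step 2: Construct $\cM_\mu$}

Let $\cH$ be the space of functions on $t\le0$ for which $\|z\|^2=\int_{-\infty}^0e^{2\gamma t}|z|^2dt$ is finite. It contains all bounded measurable functions. For $g\in\cH$ define
\[
 (\cG g)(t)=\int_{-\infty}^te^{A(t-t')}(I-\Pi)g(t')\,dt'-\int_t^0e^{A(t-t')}\Pi g(t')\,dt'\;.
\]
If $g$ is extended by zero, then $e^{\gamma t}\cG g$ is the convolution of $e^{\gamma t}g$ with a kernel whose Fourier transform is $((-\gamma+i\omega)I-A)^{-1}$. For scalar $h$, the theorem of Plancherel and the Cauchy-Schwarz inequality give
\[
 \|\cG g\|+|(\cG g)(0)|\le K\|g\|\;,\qquad \|e_1^T\cG(\tfrac12h\xi)\|\le\kappa\|h\|\;.
\]
A function $z\in\cH$ is a solution with $\Pi z(0)=\zeta\in E$ if and only if
\begin{equation}\label{eq:LP}
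 z=e^{At}\zeta+\cG\left(\tfrac12|x|\,\xi+\mu b+N(z;\mu)\right).
\end{equation}
If $z$ changes by $\hat z$, with first component $\hat x$, then the right side changes by at most $K\|\hat x\|+K\delta\|\hat z\|$. Its first component changes by at most $\kappa\|\hat x\|+K\delta\|\hat z\|$. Fix $\beta>0$ with $\kappa+\beta K<1$. In the equivalent norm $\|x\|+\beta\|z\|$, the right side of \Eq{eq:LP} is then a contraction, uniformly for small $\delta$.

Let $\Phi(\zeta;\mu)$ be the value of the fixed point at $t=0$, and let $\Phi_0$ be the same function for $N=0$. Then $\Pi\Phi=\zeta$, and $\Phi$ is Lipschitz in $(\zeta,\mu)$, uniformly for small $\delta$. The function $\Phi_0$ is positively homogeneous of degree one in $(\zeta,\mu)$. Comparing the two fixed points gives
\begin{equation}\label{eq:close}
 |\Phi(\zeta;\mu)-\Phi_0(\zeta;\mu)|\le K\delta\,(|\zeta|+|\mu|)\;.
\end{equation}
The graph $\cM_\mu=\Phi(E;\mu)$ consists of the points whose backward solutions belong to $\cH$. It is therefore invariant and contains every bounded orbit.

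\subsubsection*{Step 3: Show that $\cM_\mu$ attracts}

Let $z$ be any solution. For $T\ge0$, let $z_T$ be the solution on $\cM_\mu$ with $\Pi z_T(T)=\Pi z(T)$. Put $J=z(0)-z_0(0)$, so that $\Pi J=0$ and $|J|\le K(|z(0)|+|\mu|)$. Let $\tilde z$ equal $z_0$ for $t<0$ and $z$ for $t\ge0$.

The function $\tilde z(T+\cdot)$ satisfies \Eq{eq:LP} with $\zeta=\Pi z(T)$ and one extra term, which equals $e^{A(T+t)}J$ for $t\ge-T$ and vanishes for $t<-T$. The norm of this term is at most $Ke^{-\gamma T}|J|$. By the contraction property,
\[
 \int_0^Te^{2\gamma t}|z(t)-z_T(t)|^2dt\le K|J|^2\;.
\]
On a unit time interval, the difference of two solutions of a Lipschitz system is bounded by a constant times its $L^2$ norm. Hence $|z(t)-z_T(t)|\le K|J|e^{-\gamma t}$ for $0\le t\le T-1$. Let $T\to\infty$ along a sequence for which $z_T(0)$ converges. We obtain a solution $z_\infty$ on $\cM_\mu$ with
\begin{equation}\label{eq:track}
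 |z(t)-z_\infty(t)|\le K(|z(0)|+|\mu|)\,e^{-\gamma t}\;,\qquad t\ge0\;.
\end{equation}
If $z$ stays in $U$, then $z_\infty$ eventually stays in $|z|\le r$, where it solves the original system. This proves i).

\subsubsection*{Step 4: Define $\Lambda_*$}

The flow on $\cM_\mu$ is that of the planar Lipschitz field $g(\zeta;\mu)=\Pi F(\Phi(\zeta;\mu);\mu)$. Let $g_0(\zeta)=\Pi f(\Phi_0(\zeta;0);0)$, which is positively homogeneous of degree one.

Suppose that $g_0(\zeta)=\alpha\zeta$ for some $\zeta\ne0$ and real $\alpha$. Then $e^{\alpha t}\Phi_0(\zeta;0)$ is a solution in $\cH$ that stays in one closed half-space. So $\alpha$ is a real eigenvalue of $A_L$ or $A_R$ greater than $-\gamma$, contrary to hypothesis. The angular velocity of $g_0$ therefore never vanishes, and it depends only on the angle. Every nonzero solution completes a revolution in the same time $T_*$, and is multiplied by the same factor $e^{\pi\Lambda_*}$. These solutions differ only by time shifts and positive multiples.

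Their lifts by $\Phi_0$ belong to $\cH$, so they satisfy \Eq{eq:cone}, and the least $T$ is $T_*$. Conversely, any solution satisfying \Eq{eq:cone} belongs to $\cH$ and is such a lift. This proves the first assertion of the theorem.

\subsubsection*{Step 5: Show that a periodic orbit exists}

By \Eq{eq:close}, $|g(\zeta;\mu)-g_0(\zeta)|\le K(\delta|\zeta|+|\mu|)$. Gronwall's inequality then shows that solutions of $\dot\zeta=g$ satisfy
\[
 |\zeta(\pm T_*)-e^{\pm\pi\Lambda_*}\zeta(0)|\le K(\delta|\zeta(0)|+|\mu|)\;.
\]
If $\Lambda_*\ne0$ and $\delta$ is small, it follows that
\begin{equation}\label{eq:absorb}
 |\zeta(t)|\le K\left(e^{-c|t|}|\zeta(0)|+|\mu|\right)\qquad\mbox{whenever } t\Lambda_*\le0\;.
\end{equation}
Thus every bounded orbit has size at most $K|\mu|$. For small $\mu$ it lies in $U$, where the extension of $N$ plays no role.

For any $z$ and $z'$, we have $f(z;\mu)-f(z';\mu)=A_\theta(z-z')$ for some $|\theta|\le1$. The function $\det A_\theta$ is affine in $\theta$ and has the same sign at both ends, so it never vanishes. For small $\delta$ the extended field is therefore injective, and $z^*(\mu)$ is its only equilibrium. When $\mu<0$ this equilibrium is attracting. When $\mu>0$ it has a two-dimensional local unstable manifold, which lies in $\cM_\mu$. By invariance of domain, this manifold projects onto a neighborhood of $\Pi z^*$ in $E$, so the equilibrium is repelling for $g$.

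Now apply the Poincar\'e-Bendixson theorem, using \Eq{eq:absorb}. If $\Lambda_*<0<\mu$, every nonconstant solution on $\cM_\mu$ tends to a periodic orbit as $t\to\infty$. If $\mu<0<\Lambda_*$, the same is true as $t\to-\infty$. A ball of radius $c|\mu|$ about $z^*(\mu)$ misses the switching manifold, and in it $F$ is $C^1$-close to a hyperbolic linear field. No periodic orbit lies in this ball, and ii) follows.

Finally, let $\Lambda_*<0<\mu$. By \Eq{eq:track} and \Eq{eq:absorb}, a solution with $|z(0)|+|\mu|\le cr$ stays in $U$ and has the same $\omega$-limit set as $z_\infty$. This is a periodic orbit unless $z_\infty\equiv z^*(\mu)$, which proves iii). \qed

\medskip
In three dimensions a spectral gap is enough, with no limit on the size of the third jump.

\begin{cor}
Let $n=3$, and suppose that the zeros of $Q_L$ and $Q_R$ have modulus at most $m$. If the real eigenvalues $\nu_L$ and $\nu_R$ are both at most $-8m$, then the spectral hypotheses of \Th{thm:cm} hold with $\gamma=4m$.
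\end{cor}

\proof
Only \Eq{eq:freq} needs to be checked. Let $s=-\gamma+i\omega$. For $\omega=0$ the ratio $P_R/P_L$ is positive, so take $\omega\neq0$. If $|a|\le m$, then $|\arg(1-a/s)|\le\arcsin(m/|s|)$. By the convexity of $\arcsin$ on $[0,1]$,
\[
 \left|\arg\frac{Q_R(s)}{Q_L(s)}\right|\le4\arcsin\frac m{|s|}\le\arcsin\frac{\gamma}{|s|}=\frac\pi2-\arctan\frac{|\omega|}\gamma\;.
\]
The numbers $s-\nu_L$ and $s-\nu_R$ have imaginary part $\omega$ and real part at least $\gamma$. Their arguments thus differ by less than $\arctan(|\omega|/\gamma)$. Hence $|\arg(P_R/P_L)|<\pi/2$. \qed

\section{A Jump Without a Hopf Cycle}\label{sec:none}

Each of the preceding theorems restricts the other eigenvalues by more than hyperbolicity. We now show that some such restriction is necessary. Let $0<\eta<1$ and $0<\omega_L^2,\omega_R^2\le\eta/2$, and set
\begin{equation}\label{eq:polys}
\begin{split}
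 P_L(s)&=\left((s-2)^2+\omega_L^2\right)\left((s+\eta)^2-1\right),\\
 P_R(s)&=\left((s+2)^2+\omega_R^2\right)\left((s-\eta)^2-1\right).
\end{split}
\end{equation}
Write $P_j(s)=s^4+\sum_{k=1}^4a_{jk}s^{4-k}$, and let $f$ be the field
\begin{equation}\label{eq:observer}
 \dot z_k=-a_{jk}\,x+z_{k+1}\;,\qquad k=1,\dots,4\;,
\end{equation}
where $z_1=x$ and $z_5$ denotes $\mu$. Its matrices have characteristic polynomials $P_j$. The equilibrium has $x=\mu/P_j(0)$ with $P_j(0)<0$, so \Eq{eq:transverse} holds. The pair $-2\pm i\omega_R$ jumps to $2\pm i\omega_L$, and $\Lambda$ can have either sign. The other two eigenvalues move only from $\pm1+\eta$ to $\pm1-\eta$.

\begin{thm}\label{thm:none}
For the field \Eq{eq:observer} there is a $\delta>0$ such that no $\delta$-perturbation of radius $r$ has a periodic orbit in $|z|\le r$, for any $|\mu|\le r$. In particular, \Eq{eq:observer} has no periodic orbit for any $\mu$, and no system \Eq{eq:general} with a sufficiently close linear part has a small periodic orbit for small $\mu$.
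\end{thm}

We will show that a periodic orbit could cross the switching manifold in only one direction.

\proof
\subsubsection*{Step 1: Express $z_2$ as an integral}

Let $z(t)$ be a nonconstant periodic solution in $|z|\le r$. The polynomial
\[
 Y(s,t)=xs^4+z_2s^3+z_3s^2+z_4s+\mu
\]
satisfies $\partial_tY=sY-sxP_j(s)+\sum_{k=1}^4N_ks^{5-k}$. It is bounded in $t$, so we may integrate this equation over the future for $s=1,2$, and over the past for $s=-1,-2$. We combine the results using the identity
\[
 12z_2=Y(2,t)-2Y(1,t)-Y(-2,t)+2Y(-1,t)\;.
\]
This gives
\begin{equation}\label{eq:z2}
\begin{split}
 6z_2(0)={}&\int_0^\infty x(t)\left[P_j(2)e^{-2t}-P_j(1)e^{-t}\right]dt\\
 &-\int_0^\infty x(-t)\left[P_j(-2)e^{-2t}-P_j(-1)e^{-t}\right]dt+\mathcal{E}\;,
\end{split}
\end{equation}
where $j$ follows the sign of $x(\pm t)$, and
\[
 |\mathcal{E}|\le K\delta\int_{-\infty}^\infty e^{-|t|}\,(|z(t)|+|\mu|)\,dt\;.
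\]

\subsubsection*{Step 2: Show that both terms are positive}

From \Eq{eq:polys},
\[
 P_L(1)-P_L(2)=\eta(2+\eta)-\omega_L^2(3+2\eta)\ge\eta/2\;,
\]
and the same bound holds for $P_R(-1)-P_R(-2)$. Together with the signs of the factors, this yields
\[
\begin{aligned}
 &P_R(1)<0<P_R(2)\;,&\qquad&0<P_L(2)<P_L(1)\;,\\
 &P_L(-1)<0<P_L(-2)\;,&&0<P_R(-2)<P_R(-1)\;.
\end{aligned}
\]
The first bracket in \Eq{eq:z2} therefore has the same sign as $x$, and the second has the opposite sign. Each has magnitude at least $ce^{-t}$. Hence
\[
 6z_2(0)\ge cI-|\mathcal{E}|\;,\qquad I\equiv\int_{-\infty}^\infty e^{-|t|}|x(t)|\,dt\;.
\]

\subsubsection*{Step 3: Control the higher-order terms}

For small $\delta$, every solution in $|z|\le r$ satisfies
\begin{equation}\label{eq:observe}
 |z(t)|+|\mu|\le K\int_t^{t+1}|x(t')|\,dt'\;.
\end{equation}
Otherwise, take a sequence of counterexamples with $\delta\to0$ and $K\to\infty$, and divide each by $|z(t)|+|\mu|$. By Gronwall's inequality and the Arzel\`a-Ascoli theorem, a subsequence converges to a solution of \Eq{eq:observer} with $(z,\mu)\ne0$ and $x\equiv0$ on a unit interval. But $x\equiv0$ in \Eq{eq:observer} forces $z_2$, $z_3$, $z_4$ and $\mu$ to vanish in turn, a contradiction.

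By \Eq{eq:observe}, $|\mathcal{E}|\le K\delta I$ and $|z(0)|+|\mu|\le KI$. The origin of time was arbitrary, so for small $\delta$ we have $z_2\ge c(|z|+|\mu|)$ along the whole orbit.

\subsubsection*{Step 4: Exclude the periodic orbit}

The quantity $|z|+|\mu|$ never vanishes on a nonconstant solution. At any zero of $x$, therefore,
\[
 \dot x=z_2+N_1\ge(c-\delta)(|z|+|\mu|)>0\;.
\]
A periodic function cannot increase through all of its zeros, so the orbit lies in one open half-space. There $v=\dot z$ is a bounded solution of $\dot v=(A_j+O(\delta))v$. Since $A_j$ is hyperbolic, $v\equiv0$ when $\delta$ is small. This contradicts the choice of $z$. \qed

\medskip
Appending the equations $\dot z_k=-z_k$ for further variables gives piecewise-linear examples in every dimension $n\ge4$. The jumps of the other eigenvalues can be made arbitrarily small by decreasing $\eta$. This is consistent with \Th{thm:pair}, because $\omega_L$ and $\omega_R$ then decrease too. It shows that the size of the neighborhood in that theorem must depend on the jumping pair.

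It has been suggested that a discontinuous bifurcation typically resembles the smooth one that occurs along the segment of matrices from $A_L$ to $A_R$; see \cite{Le06,SiMe12}. A planar jump between two nodes is a known exception \cite{SiMe12}. \Th{thm:none} gives an exception in which the pair is complex on both sides. Indeed, let $\omega_L=\omega_R$, and let $P_e$ and $P_o$ be the even and odd parts of $P_L$. The characteristic polynomials along the segment are $P_e-\theta P_o$, $|\theta|\le1$. Since $P_e$ is a monic quadratic in $s^2$ with $P_e(0)<0$, it has exactly one pair of imaginary zeros, and they are simple. At these zeros $P_o\ne0$, because $A_L$ is hyperbolic. So the imaginary axis is met only at $\theta=0$, where $ds/d\theta=P_o/P_e'$ is real and nonzero. One complex pair crosses the axis, once and transversely, and yet no periodic orbit appears.

\section{Conclusions and Open Problems}

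What happens when a complex pair jumps across the imaginary axis in $\R^n$ depends on the remaining eigenvalues. We have established three cases.
\begin{enumerate}
\item If they are hyperbolic and their jumps are zero or sufficiently small, the bifurcation is the same as in the plane. Exactly one hyperbolic cycle is created, on the side given by $\Lambda$.
\item If they are stable and \Eq{eq:freq} holds, there is an attracting center manifold. A periodic orbit is created on the side given by $\Lambda_*$, provided that $\Lambda_*\neq0$.
\item If they are merely hyperbolic, with the same number unstable on both sides, there may be no periodic orbit on either side. This occurs for an open set of systems in $\R^4$.
\end{enumerate}

\Th{thm:cm} gives less detail than \Th{thm:pair}. We have no closed formula for $\Lambda_*$, and we do not claim that the periodic orbit is unique, or that there is none when $\mu\Lambda_*>0$. Also, the example of \Sec{sec:none} needs one stable and one unstable eigenvalue in addition to the pair. It remains open whether a periodic orbit is generically created when $n=3$ with no spectral gap. More generally, we do not know whether this is so whenever $A_R$ is stable and $A_L$ has just one unstable complex pair.

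\end{document}
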